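\documentclass[10pt,a4paper,oneside]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fqt}{\mathbb{F}_{q^2}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Cubic surfaces and Hermitian surfaces: a short proof]{A short proof of the bounds for the intersection of a cubic surface and a non-degenerate Hermitian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beelen and Datta proved S{\o}rensen's conjecture on the number of rational points common to a cubic surface and a non-degenerate Hermitian surface in $\PP^3(\Fqt)$. For $q\ge4$ they also found the second highest value of this number. We give a short proof of both results for all $q\ge 3$. It consists of one count of points around an arbitrary common line of the two surfaces, controlled by the degree of an explicit binary form. It needs no theory of cubic surfaces, no intersection theory and no induction. The same count proves S{\o}rensen's conjecture in every degree $2\le d\le q$, a theorem of Beelen, Datta and Homma.
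\end{abstract}

\maketitle

\section{Introduction}

The study of Hermitian varieties over finite fields goes back to Bose and Chakravarti \cite{BC}. Evaluating the forms of a fixed degree at the rational points of a Hermitian surface produces a linear code, and finding its minimum distance amounts to the following problem.

\begin{question}\label{q}
Let $V_2$ be a non-degenerate Hermitian surface in $\PP^3(\Fqt)$. How many $\Fqt$-rational points of $V_2$ can be zeroes of a nonzero form $F\in\Fqt[x_0,x_1,x_2,x_3]$ of degree $d\le q$?
\end{question}

Write $X$ for the set of these zeroes. S{\o}rensen predicted the answer in 1991.

\begin{conjecture}[{\cite[p.~9]{So}}]\label{conj}
One has $|X|\le d(q^3+q^2-q)+q+1$. Equality holds exactly when $V(F)$ consists of $d$ tangent planes of $V_2$ through a line that meets $V_2$ in $q+1$ points.
\end{conjecture}

The case $d=1$ is contained in \cite{BC}, and Edoukou \cite{E} settled $d=2$. Beelen and Datta \cite[Theorem 5.3]{BD} settled $d=3$. They showed moreover that, for $q\ge4$, a cubic which does not attain the bound has $|X|\le 3(q^3+q^2-q)+1$. Their proof uses Edoukou's theorem and a study of skew lines, double lines and Eckardt points on possibly singular cubic surfaces.

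Beelen, Datta and Homma \cite{BDH} then proved the conjecture in all degrees, and theirs is the simplest earlier proof that we know. They split the curve $V(F)\cap V_2$ into rational lines and a residual curve. If the residual curve has a rational point, they bound its degree from below by means of intersection multiplicities, and conclude by a double count. If it has none, they prove two different estimates for $|X|$. Which one is used depends on whether some line of the curve meets at most $q+d-1$ of the others. Tangent planes contained in $V(F)$ are then removed by induction on $d$.

In this paper we replace these steps by a single estimate. Let $\ell$ be \emph{any} rational line common to $V(F)$ and $V_2$, and let $\mu$ be the multiplicity of $F$ along $\ell$. The new ingredient, Lemma \ref{form}, exhibits a nonzero binary form of degree $d+\mu(q-1)$ with a linear factor for each other common line meeting $\ell$. With this in hand, a count in the planes through $\ell$ works for every surface, whether or not it is singular or contains planes. Beyond the classical description of the tangent planes of $V_2$, the proof uses only the factorization of polynomials. We obtain the theorem of Beelen and Datta as Theorem \ref{main}, with its second assertion valid also for $q=3$.

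What is new here is the proof: the bounds themselves, including the case $q=3$, can also be deduced from \cite[Theorem 5.1]{BDH}. Counting in the planes through $\ell$ is the method of \cite[Section 4]{BD}, and Lemma \ref{plane} is the computation in the proof of \cite[Theorem 4.2]{BDH} with $\mu$ taken into account. The double count that produces $\ell$ is the simplest case of \cite[Theorem 3.3]{BDH}. The idea of bounding the number of lines that meet a given line by the degree of a binary form is classical. It underlies the quintic in \cite[Section 3]{BD} and an argument of Segre recalled in \cite[Section 2]{RS}, although the forms used there differ from ours. The degree $d=q+1$, which is also treated in \cite{BDH}, is not considered here.

Section \ref{sec:prel} collects the facts on Hermitian surfaces that we need. Section \ref{sec:general} contains the count, for arbitrary $d$. In Section \ref{sec:main} we deduce the main theorem, describe the extremal cubics and prove Conjecture \ref{conj} for $2\le d\le q$.

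\section{Preliminaries}\label{sec:prel}

Throughout, $q$ is a prime power, and all points, lines and planes are defined over $\Fqt$. Thus a line has $q^2+1$ points. A line or plane is \emph{contained in} $V(F)$ if the restriction of $F$ to it is the zero polynomial.

Let $h$ be a non-degenerate Hermitian form on $\Fqt^4$, linear in its first argument, and let $V_2$ be the set of points with $h(x,x)=0$. The \emph{tangent plane} at $P\in V_2$ is the plane $\Pi_P$ given by $h(x,P)=0$. A line is a \emph{generator} if it lies on $V_2$, and a \emph{secant} if it has exactly $q+1$ points on $V_2$. The following description is the only result that we quote.

\begin{theorem}[{\cite[Section 10]{BC}}]\label{BC}
The surface $V_2$ has $(q+1)(q^3+1)$ generators. Each point $P\in V_2$ lies on exactly $q+1$ of them, and their union is $\Pi_P\cap V_2$. In particular, $|\Pi_P\cap V_2|=q^3+q^2+1$.
\end{theorem}

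\begin{lemma}\label{coord}
Given a generator $\ell$, there are coordinates in which $\ell=V(x_2,x_3)$ and
$$\Pi_P=V(a^qx_2+b^qx_3)\qquad\text{for every }P=[a:b:0:0]\in\ell.$$
In particular, $P\mapsto\Pi_P$ is a bijection from $\ell$ to the set of planes containing $\ell$.
\end{lemma}

\begin{proof}
Let the vectors $e_0,e_1$ span $\ell$. The linear forms $x_2:=h(\,\cdot\,,e_0)$ and $x_3:=h(\,\cdot\,,e_1)$ are independent and vanish on $\ell$. Choose linear forms $x_0,x_1$ with $x_i(e_j)=\delta_{ij}$ for $i,j\in\{0,1\}$. Then $x_0,\dots,x_3$ are coordinates, and $h(\,\cdot\,,ae_0+be_1)=a^qx_2+b^qx_3$.
\end{proof}

\begin{lemma}\label{two}
Let $P,Q$ be distinct points of $V_2$. If the line $PQ$ is a generator, then it equals $\Pi_P\cap\Pi_Q$. Otherwise $\Pi_P\cap\Pi_Q$ is a secant.
\end{lemma}

\begin{proof}
A generator lies in the tangent plane at each of its points, which gives the first claim. If $PQ$ is not a generator, then $P\notin\Pi_Q$ by Theorem \ref{BC}. So the line $\Pi_P\cap\Pi_Q$ meets the $q+1$ generators through $P$ in distinct points, and these are its only points on $V_2$.
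\end{proof}

\section{General results on surfaces containing a generator}\label{sec:general}

In this section $F$ is a nonzero form of degree $d$ with $2\le d\le q$, and $X$ is its set of zeroes on $V_2$. Suppose that $V(F)$ contains a generator $\ell$, and take coordinates as in Lemma \ref{coord}. Let $\mu$ be the largest integer with $F\in(x_2,x_3)^\mu$, so that $1\le\mu\le d$. Let $\Phi\neq0$ be the sum of the terms of $F$ of degree exactly $\mu$ in $x_2,x_3$. For $P\in\ell$, let $s_P\le q$ be the number of generators other than $\ell$ that pass through $P$ and are contained in $V(F)$. Then
$$t:=\sum_{P\in\ell}s_P$$
is the number of other generators in $V(F)$ that meet $\ell$.

For $P=[a:b:0:0]$, parametrize $\Pi_P$ by $[x_0:x_1:b^qz:-a^qz]$, so that $\ell$ is the line $z=0$. Let $\lambda_1,\dots,\lambda_{s_P}$ be linear forms in $x_0,x_1,z$ defining the generators counted by $s_P$. The restriction of $F$ to $\Pi_P$ factors as
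\begin{equation}\label{factor}
F(x_0,x_1,b^qz,-a^qz)=z^\mu\,\lambda_1\cdots\lambda_{s_P}\,R_P,
\end{equation}
where $R_P=0$ if $\Pi_P\subset V(F)$, and $R_P$ is a nonzero form of degree $d-\mu-s_P$ otherwise. Both of the following lemmas are read off from \eqref{factor}.

\begin{lemma}\label{form}
We have $t\le d+\mu(q-1)$.
\end{lemma}

\begin{proof}
Consider the binary form
$$D(x_0,x_1):=\Phi(x_0,x_1,x_1^q,-x_0^q),$$
of degree $d-\mu+\mu q$. It is nonzero. Indeed, a monomial of $\Phi$ with exponent $i$ in $x_1$ and $j$ in $x_2$ becomes, up to sign, a monomial with exponent $i+qj$ in $x_1$. Since $i\le d-\mu<q$, this exponent determines $i$ and $j$, so no cancellation occurs.

Fix $P=[a:b:0:0]$ and put $L=bx_0-ax_1$. Each $\lambda_i$ vanishes at $P$, so $\lambda_i(x_0,x_1,0)$ is a multiple of $L$. Dividing \eqref{factor} by $z^\mu$ and setting $z=0$ therefore shows that
$$L^{s_P}\ \text{ divides }\ \Phi(x_0,x_1,b^q,-a^q).$$
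Assume that $a\neq0$; the case $b\ne0$ is symmetric. As $L^q=b^qx_0^q-a^qx_1^q$ and $\Phi$ is homogeneous of degree $\mu$ in its last two variables,
$$a^{q\mu}D=\Phi(x_0,x_1,a^qx_1^q,-a^qx_0^q)\equiv x_0^{q\mu}\,\Phi(x_0,x_1,b^q,-a^q)\pmod{L^q}.$$
Since $s_P\le q$, it follows that $L^{s_P}$ divides $D$. Different points $P$ give non-proportional forms $L$, and hence $\sum_P s_P\le\deg D$.
\end{proof}

\begin{lemma}\label{plane}
Let $P\in\ell$. If $\Pi_P\not\subset V(F)$, then
$$|X\cap(\Pi_P\setminus\ell)|\le(d-\mu)q+s_P(q^2-q).$$
If $\Pi_P\subset V(F)$, then the left side exceeds the right side by exactly $q(q-d+\mu)$.
\end{lemma}

\begin{proof}
The points of $V_2$ in $\Pi_P\setminus\ell$ lie on the $q$ generators through $P$ other than $\ell$, with $q^2$ points on each. If $\Pi_P\subset V(F)$, then $s_P=q$ and the left side is $q^3$, which gives the second claim.

Otherwise, consider one of the $q-s_P$ generators through $P$ that are not contained in $V(F)$. On it, $R_P$ is not identically zero, while $z$ and the $\lambda_i$ vanish only at $P$. So it carries at most $d-\mu-s_P$ points of $X\setminus\{P\}$. The left side is therefore at most $s_Pq^2+q(d-\mu-s_P)$, as claimed.
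\end{proof}

We now drop the assumption that $V(F)$ contains a generator.

\begin{proposition}\label{key}
Let $2\le d\le q$. If $|X|>dq^3+(d-1)q^2+1$, then $V(F)$ is a union of $d$ distinct tangent planes, any two of which meet in a secant.
\end{proposition}

\begin{proof}
Put $B=dq^3+(d-1)q^2+1$, and note that $B\ge d(q^3+1)$. By Theorem \ref{BC}, a generator contains on average $|X|/(q^3+1)>d$ points of $X$. Hence $V(F)$ contains a generator.

Let $\ell$ be any generator in $V(F)$, with $\mu$ and $t$ as above. Let $k$ be the number of planes through $\ell$ contained in $V(F)$. Their equations are distinct factors of $F$ lying in $(x_2,x_3)$, so $k\le\mu$. By Lemma \ref{form}, $t=d+\mu(q-1)-\varepsilon$ for an integer $\varepsilon\ge0$. Adding the $q^2+1$ points of $\ell$ to the estimates of Lemma \ref{plane} for the $q^2+1$ planes through $\ell$, we get
\begin{align*}
|X|&\le q^2+1+(q^2+1)(d-\mu)q+t(q^2-q)+kq(q-d+\mu)\\
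&=B-2(\mu-1)q^2-\varepsilon(q^2-q)+kq(q-d+\mu).
\end{align*}
Since $|X|>B$, this gives
$$kq(q-d+\mu)>2(\mu-1)q^2+\varepsilon(q^2-q).$$
The left side is at most $\mu q^2$, so $\mu=1$. It is positive, so $k=1$. It then equals $q(q-d+1)\le q^2-q$, so $\varepsilon=0$. Thus \emph{every generator in $V(F)$ lies in exactly one plane contained in $V(F)$, and meets exactly $q+d-1$ other generators in $V(F)$.}

Fix such a generator $\ell$ and its plane $\Pi$. Of the $q+d-1$ generators in $V(F)$ meeting $\ell$, exactly $q$ lie in $\Pi$. Let $m_1,\dots,m_{d-1}$ be the others, and let $\Pi_i\subset V(F)$ be the plane containing $m_i$. Then $\Pi_i\ne\Pi$, so $\Pi_i$ meets $\ell$ in a single point. If $\Pi_i=\Pi_j$ with $i\neq j$, then both $m_i$ and $m_j$ pass through that point $P$, which gives the contradiction $\Pi_i=\Pi_P\supset\ell$.

Hence $\Pi,\Pi_1,\dots,\Pi_{d-1}$ are $d$ distinct planes in $V(F)$, and their union is $V(F)$. They are tangent planes by Lemma \ref{coord}. No generator lies in two of them, so they meet pairwise in secants by Lemma \ref{two}.
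\end{proof}

\section{Proof of the bounds for cubic surfaces}\label{sec:main}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $q\ge3$, let $F\in\Fqt[x_0,x_1,x_2,x_3]$ be a nonzero cubic form, and let $X$ be the set of $\Fqt$-rational points of $V(F)\cap V_2$. Then
$$|X|=3(q^3+q^2-q)+q+1\qquad\text{or}\qquad|X|\le3(q^3+q^2-q)+1.$$
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{gap}
3q^3+2q^2+1=3(q^3+q^2-q)+1-q(q-3).
\end{equation}
So by Proposition \ref{key} we may assume that $V(F)$ is a union of three tangent planes $\Pi_1,\Pi_2,\Pi_3$ meeting pairwise in secants. Put $c=|\Pi_1\cap\Pi_2\cap\Pi_3\cap V_2|$. By inclusion and exclusion,
\begin{equation}\label{three}
|X|=3(q^3+q^2+1)-3(q+1)+c=3(q^3+q^2-q)+c.
\end{equation}
If the three planes share a line, then $c=q+1$. Otherwise they share a single point, and $c\le1$.
\end{proof}

The same two equations identify the extremal surfaces, which were first described in \cite[Section 5]{BD}.

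\begin{corollary}\label{class}
Let $q$, $F$ and $X$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] We have $|X|=3(q^3+q^2-q)+q+1$ if and only if $V(F)$ consists of three tangent planes through a secant.
\item[(b)] For $q\ge4$, we have $|X|=3(q^3+q^2-q)+1$ if and only if $V(F)$ consists of three tangent planes that meet pairwise in secants and whose intersection is a single point of $V_2$.
\item[(c)] Both configurations exist for every $q\ge3$. Hence these two numbers are the highest and the second highest values of $|X|$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{gap}, the values in (a) and (b) exceed $3q^3+2q^2+1$ in the stated ranges of $q$. Both claims thus follow from Proposition \ref{key} and \eqref{three}.

For (c), take $P\in V_2$ and points $Q_1,Q_2,Q_3\neq P$ on three distinct generators through $P$. The planes $\Pi_{Q_i}$ all contain $P$. The lines $Q_iQ_j$ lie in $\Pi_P$ and miss $P$, so they are not generators. By Lemma \ref{two}, the planes $\Pi_{Q_i}$ meet pairwise in secants. Since $h$ is non-degenerate, they share a line if and only if $Q_1,Q_2,Q_3$ are collinear. Exactly one of the $q^2$ choices of $Q_3$ on its generator lies on the line $Q_1Q_2$, so both cases occur.
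\end{proof}

As Proposition \ref{key} is not restricted to cubics, we also recover \cite[Corollary 5.2]{BDH}.

\begin{corollary}\label{all}
Conjecture \ref{conj} holds for $2\le d\le q$.
\end{corollary}

\begin{proof}
The conjectured bound exceeds $dq^3+(d-1)q^2+1$ by $q(q-d+1)>0$. By Proposition \ref{key}, we may therefore assume that $V(F)$ is a union of tangent planes $\Pi_1,\dots,\Pi_d$ meeting pairwise in secants. For $i\ge2$, the set $\Pi_i\setminus\Pi_1$ contains $q^3+q^2-q$ points of $V_2$. Hence
$$|X|\le q^3+q^2+1+(d-1)(q^3+q^2-q)=d(q^3+q^2-q)+q+1.$$
Equality holds if and only if these $d-1$ sets of points are disjoint. This means that each secant $\Pi_i\cap\Pi_j$ with $2\le i<j\le d$ lies in $\Pi_1$, that is, all $d$ planes contain the secant $\Pi_1\cap\Pi_2$.
\end{proof}

\end{document}
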